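\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf A short proof of the existence of an exponential attractor for a planar shear flow with Tresca friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent {\L}ukaszewicz proved, by the method of $l$-trajectories, that the planar Navier--Stokes flow driven by a wall with Tresca friction has an exponential attractor and a global attractor of finite fractal dimension. We give a short, self-contained proof under the same hypotheses. We count separated trajectories by differentiating a sum of Gaussians of their mutual distances. The only estimate needed for the difference of two solutions is the energy inequality that proves uniqueness. No abstract theorem on attractors is used.
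\end{abstract}

\noindent{\it Mathematics Subject Classification:} 76D05, 37L30, 35B41

\section{Introduction}

Friction laws turn the equations of continuum mechanics into variational inequalities, whose solutions need not depend differentiably on the initial data. The classical way to bound the dimension of an attractor, by following volumes under the linearized flow \cite{temam-infty}, is then unavailable. {\L}ukaszewicz \cite{luk} showed that a shear flow with Tresca friction, which models the lubricant in a journal bearing, nevertheless has an exponential attractor. The purpose of this paper is to give a simpler proof of his theorem.

The flow occupies the domain
$$\Omega=\{(x_1,x_2):\ 0<x_1<L,\ 0<x_2<h(x_1)\},$$
with $h$ smooth, positive and $L$-periodic. Write $\Gamma_0$ for the flat lower wall and $\Gamma_1$ for the upper one. The velocity $u$ and the pressure $p$ are $L$-periodic in $x_1$, and
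$$u_t-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad {\rm div}\,u=0\quad\mbox{in }\Omega.$$
The fluid adheres to the upper wall, so $u=0$ on $\Gamma_1$. The lower wall moves with velocity $U_0e_1$ and drags the fluid according to Tresca's law,
$$u\cdot n=0,\qquad |\sigma_\eta|\le k,\qquad \sigma_\eta\cdot(u-U_0e_1)=-k|u-U_0e_1|\quad\mbox{on }\Gamma_0,$$
where $\sigma_\eta$ is the tangential stress. The constants $\nu>0$, $k>0$ and $U_0\in\mathbb R$ are arbitrary.

Boukrouche and {\L}ukaszewicz \cite{bl} proved that this problem is well posed and has an attractor, without bounding its dimension. The proof in \cite{luk} (see also the monograph \cite{lk}) moves the dynamics to a space of short trajectories and verifies the hypotheses (A1)--(A10) of two theorems of M\'alek and Pra\v z\'ak \cite{mp}. This requires a closedness argument in the trajectory space, an estimate for the time derivative of the difference of two solutions, and two higher order estimates for a regularized problem, modelled on \cite{ls}. The same method underlies the recent work \cite{ppz} on nonsmooth reaction-diffusion equations. Other constructions of exponential attractors, based on squeezing, smoothing or quasi-stability, are surveyed in \cite{cs}.

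We need none of these steps. Our proof rests on three observations.

First, the background flow used in \cite{bl,luk} belongs to the space of test functions. It can therefore be removed, and dissipativity follows by testing with zero, without the Hopf construction.

Second, the inequality that proves uniqueness, applied to a solution and its time shift, shows in a few lines that solutions become Lipschitz continuous in time. A bound in $H^1$ is then immediate.

Third, and this is the main point, the same inequality bounds covering numbers directly. For $n$ solutions $u_1,\dots,u_n$ consider
$$G(t)=\frac1{n^2}\sum_{p,q=1}^n\exp\Big(-\frac12e^{4t}\|u_p(t)-u_q(t)\|_{L^2}^2\Big).$$
Since the Gaussian has a positive Fourier transform, we get $G'\ge-\beta G$ with $\beta$ independent of $n$. If the solutions are $e^{-t}$ apart at a large time $t$, the terms with $p\ne q$ are negligible and the others contribute $1/n$. Hence $n\le Ce^{\beta t}$.

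To our knowledge this counting argument (Theorem \ref{thm:count}) is new, but its ingredients have a history. Its hypothesis is the kind of inequality that Foias and Prodi \cite{fp} used for determining modes. The quantity $G$ is a correlation sum \cite{gp} with a Gaussian kernel \cite{diks}. Its use here was suggested by the results of \cite{aalmz,al} on R\'enyi entropies of Gaussian mixtures under contractions. Bounding separated sets by positive definite kernels is familiar from coding theory \cite{dgs}. Time shifts are a standard route to time regularity; see \cite{bekp} for fluids. The last step, from covering numbers to an exponential attractor, is the construction of \cite{efnt} in the form given in \cite{prazak,cs}. We include its short proof.

Section \ref{sec:vf} states the variational problem and removes the background flow. Section \ref{sec:ex} contains the three basic estimates and, for completeness, the existence of solutions. Section \ref{sec:ds} gives the counting argument. The global attractor is obtained in Section \ref{sec:ga} and the exponential attractor in Section \ref{sec:ea}. Section \ref{sec:con} contains closing remarks.

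\section{Variational formulation}\label{sec:vf}

We keep the setting of \cite{luk}. Consider the smooth divergence-free fields that are $L$-periodic in $x_1$, vanish on $\Gamma_1$ and are tangent to $\Gamma_0$. Let $H$ and $V$ be the closures of this space in $L^2(\Omega)^2$ and $H^1(\Omega)^2$, so that $V\subset H\subset V'$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the scalar product and norm of $L^2$, and set
$$a(u,v)=(\nabla u,\nabla v),\qquad \|v\|^2=a(v,v),\qquad b(u,v,w)=((u\cdot\nabla)v,w),$$
$$j(v)=k\int_{\Gamma_0}|v(x_1,0)|\,dx_1,\qquad J(u)=k\int_{\Gamma_0}|u(x_1,0)-U_0e_1|\,dx_1 .$$

We use the following textbook facts; see, e.g., \cite{temam-ns,temam-infty}.

By the Poincar\'e inequality and Rellich's theorem, $\|\cdot\|$ is an equivalent norm on $V$ and the embedding $V\subset H$ is compact. Hence $H$ has an orthonormal basis $(\varphi_i)$, complete also in $V$, with $a(\varphi_i,\cdot)=\lambda_i(\varphi_i,\cdot)$ and $0<\lambda_1\le\lambda_2\le\dots\to\infty$. The orthogonal projection $P_m$ onto the span of $\varphi_1,\dots,\varphi_m$ satisfies $\|P_mw\|\le\|w\|$ and
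\begin{equation}\label{eq:poincare}
\|w\|^2\ge\lambda_{m+1}\big(|w|^2-|P_mw|^2\big),\qquad w\in V,\quad m\ge0 .
\end{equation}
Integration by parts, the Ladyzhenskaya inequality $\|v\|_{L^4}^2\le c_0|v|\,\|v\|$ and the trace theorem give, for $u,v,w\in V$,
\begin{gather}
b(u,v,w)=-b(u,w,v),\qquad |b(v,w,v)|\le c_0|v|\,\|v\|\,\|w\|,\label{eq:b}\\
|J(u)-J(v)|\le j(u-v)\le c_J\|u-v\|.\label{eq:J}
\end{gather}
Finally, the space $W_T=\{u\in L^2(0,T;V):u_t\in L^2(0,T;V')\}$ embeds continuously in $C([0,T];H)$ and compactly in $L^2(0,T;H)$. For $u\in W_T$ the function $|u|^2$ is absolutely continuous, with derivative $2\langle u_t,u\rangle$.

In \cite{luk} the unknown is $v=u-\xi$, where $\xi=U(x_2)e_1$ is a smooth background flow with $U(0)=U_0$ and $U(h(x_1))=0$. We allow any such $\xi$.

\begin{problem}\label{pr:v}
For $v_0\in H$, find $v$, belonging to $W_T$ for every $T>0$, such that $v(0)=v_0$ and, for every $\Theta\in V$ and almost every $t>0$,
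\begin{multline*}
\langle v_t,\Theta-v\rangle+\nu a(v,\Theta-v)+b(v,v,\Theta-v)+j(\Theta)-j(v)\\
\ge-\nu a(\xi,\Theta-v)-b(\xi,v,\Theta-v)-b(v,\xi,\Theta-v).
\end{multline*}
\end{problem}

It is simpler to work with the velocity itself.

\begin{problem}\label{pr:u}
For $u_0\in H$, find $u$, belonging to $W_T$ for every $T>0$, such that $u(0)=u_0$ and, for every $\Theta\in V$ and almost every $t>0$,
\begin{equation}\label{eq:vi}
\langle u_t,\Theta-u\rangle+\nu a(u,\Theta-u)+b(u,u,\Theta-u)+J(\Theta)-J(u)\ge0 .
\end{equation}
\end{problem}

Since $V$ is separable and all terms are continuous in $\Theta$, the exceptional set of times can be chosen independently of $\Theta$.

\begin{proposition}\label{prop:shift}
A function $v$ solves Problem \ref{pr:v} if and only if $u=v+\xi$ solves Problem \ref{pr:u} with $u_0=v_0+\xi$.
\end{proposition}

\begin{proof}
The field $\xi$ is smooth, periodic, divergence-free, zero on $\Gamma_1$ and tangent to $\Gamma_0$. Thus $\xi\in V$. Also $(\xi\cdot\nabla)\xi=0$ and $J(\cdot+\xi)=j$. So (\ref{eq:vi}), written for $u=v+\xi$ and the test function $\Theta+\xi$, is the inequality of Problem \ref{pr:v}.
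\end{proof}

\section{Energy estimates, existence and uniqueness}\label{sec:ex}

Put $F=kL(|U_0|+1)$, so that $J(0)\le F$.

\begin{lemma}\label{lem:est}
Let $u$ and $\tilde u$ be solutions of Problem \ref{pr:u}, with any initial data, and let $w=u-\tilde u$. For almost every $t>0$,
\begin{gather}
\frac12\frac d{dt}|u|^2+\nu\|u\|^2\le F,\label{eq:energy}\\
\|u_t\|_{V'}\le(\nu+c_0|u|)\|u\|+c_J,\label{eq:dual}\\
\frac d{dt}|w|^2+\nu\|w\|^2\le\frac{c_0^2}{\nu}\|u\|^2|w|^2.\label{eq:diff}
\end{gather}
\end{lemma}

\begin{proof}
For (\ref{eq:energy}) take $\Theta=0$ in (\ref{eq:vi}) and use $J(u)\ge0$. For (\ref{eq:dual}) take $\Theta=u-\psi$ with $\|\psi\|\le1$ and use (\ref{eq:b}) and (\ref{eq:J}). For (\ref{eq:diff}) test the inequality for each solution with the other solution and add. The terms containing $J$ cancel, leaving
$$\frac12\frac d{dt}|w|^2+\nu\|w\|^2\le-b(w,u,w)\le\frac\nu2\|w\|^2+\frac{c_0^2}{2\nu}\|u\|^2|w|^2 .$$
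\end{proof}

The next result, due to \cite{bl}, serves only to define the semigroup. We give the usual Galerkin proof.

\begin{theorem}\label{thm:wp}
For every $u_0\in H$, Problem \ref{pr:u} has exactly one solution. The operators $S(t)u_0=u(t)$ form a semigroup of continuous maps of $H$.
\end{theorem}

\begin{proof}
Uniqueness and continuous dependence follow from (\ref{eq:diff}) and Gronwall's lemma. The semigroup property follows from uniqueness.

For existence let $J_n(u)=k\int_{\Gamma_0}(|u-U_0e_1|^2+n^{-2})^{1/2}dx_1$. This functional is convex and $c_J$-Lipschitz on $V$, its derivative is Lipschitz, and $J\le J_n\le J+kL/n$. Let $u_n(t)\in P_nH$ solve the ordinary differential system
$$(u_n',\psi)+\nu a(u_n,\psi)+b(u_n,u_n,\psi)+\langle J_n'(u_n),\psi\rangle=0,\qquad\psi\in P_nH,$$
with $u_n(0)=P_nu_0$. By convexity, $u_n$ satisfies (\ref{eq:vi}) with $J_n$ in place of $J$, for all $\Theta\in P_nH$. Hence it satisfies (\ref{eq:energy}) and, since $\|P_n\psi\|\le\|\psi\|$, also (\ref{eq:dual}). So the $u_n$ exist for all times and are bounded in each $W_T$. A subsequence converges to some $u$ weakly in each $W_T$, and $u(0)=u_0$. The convergence is strong in $L^2(0,T;H)$ and therefore, by the Ladyzhenskaya inequality, in $L^2(0,T;L^4)$.

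Fix $\Theta\in P_mH$ and $0\le\eta\in C_c^\infty(0,\infty)$. For $n\ge m$,
\begin{multline*}
\int\eta\Big[(u_n',\Theta)+\nu a(u_n,\Theta)-b(u_n,\Theta,u_n)+J(\Theta)+\frac{kL}n\Big]dt+\frac12\int\eta'|u_n|^2dt\\
\ge\int\eta\big[\nu\|u_n\|^2+J(u_n)\big]dt .
\end{multline*}
The left side converges to the corresponding expression in $u$. The right side is convex and continuous on $L^2(0,T;V)$, hence weakly lower semicontinuous. As $\eta$ is arbitrary, $u$ satisfies (\ref{eq:vi}) for this $\Theta$, and by density for all $\Theta\in V$.
\end{proof}

\section{Preliminaries on attractors and a covering theorem}\label{sec:ds}

In this section $H$ is any real Hilbert space and $\{S(t)\}_{t\ge0}$ is a semigroup of maps of $H$. Let $N_\varepsilon(K)$ be the least number of closed balls of radius $\varepsilon$ that cover a set $K$. The fractal dimension of $K$ is
$$d_f(K)=\limsup_{\varepsilon\to0}\frac{\log N_\varepsilon(K)}{\log(1/\varepsilon)} .$$

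\begin{definition}
A compact set $\cA\subset H$ is a global attractor if $S(t)\cA=\cA$ for all $t\ge0$, and $\dist(S(t)x,\cA)\to0$ as $t\to\infty$, uniformly for $x$ in bounded sets.
\end{definition}

\begin{definition}
A compact set $\cM\subset H$ is an exponential attractor if $S(t)\cM\subset\cM$ for all $t\ge0$, $d_f(\cM)<\infty$, and there are $c>0$ and a nondecreasing function $\Phi$ such that
$$\dist(S(t)x,\cM)\le\Phi(r)e^{-ct}\qquad\mbox{for }|x|\le r,\ t\ge0 .$$
\end{definition}

\begin{lemma}\label{lem:gauss}
Let $P$ be an orthogonal projection of rank $m$ in $H$. Let $z_1,\dots,z_n\in H$ and $z_{pq}=z_p-z_q$. Then
$$\sum_{p,q=1}^n|Pz_{pq}|^2e^{-|z_{pq}|^2/2}\le m\sum_{p,q=1}^ne^{-|z_{pq}|^2/2}.$$
\end{lemma}

\begin{proof}
Let $\gamma$ be the standard Gaussian measure on a finite-dimensional subspace containing $PH$ and all the $z_p$. For $z$ in this subspace, $e^{-|z|^2/2}=\int e^{i(z,\zeta)}d\gamma(\zeta)$. Applying minus the Laplacian in the $m$ variables of $PH$ gives
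$$(m-|Pz|^2)\,e^{-|z|^2/2}=\int|P\zeta|^2e^{i(z,\zeta)}d\gamma(\zeta).$$
Put $z=z_{pq}$ and sum over $p$ and $q$. The right side becomes
$\int|P\zeta|^2\big|\sum_pe^{i(z_p,\zeta)}\big|^2d\gamma(\zeta)$, which is nonnegative.
\end{proof}

\begin{theorem}\label{thm:count}
Let $B\subset H$ be a nonempty set of finite diameter $D$, let $P$ be an orthogonal projection of rank $m$, and let $\kappa>0$. Suppose that for all $x,y\in B$, with $w(t)=S(t)x-S(t)y$, the function $|w|^2$ is absolutely continuous on each interval $[0,T]$ and
\begin{equation}\label{eq:hyp}
\frac12\frac d{dt}|w|^2+2|w|^2\le\kappa|Pw|^2\qquad\mbox{for almost every }t>0 .
\end{equation}
Then for all sufficiently large $t$ there is a set $E_t\subset S(t)B$, with at most $2e^{D^2/2}e^{\kappa mt}$ elements, such that every point of $S(t)B$ is within distance $e^{-t}$ of $E_t$.
\end{theorem}

\begin{proof}
Fix $t$. Let $x_1,\dots,x_n\in B$ be such that the points $S(t)x_p$ are at mutual distances at least $e^{-t}$. Put
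$$z_p(s)=e^{2s}S(s)x_p,\qquad G(s)=\frac1{n^2}\sum_{p,q=1}^ne^{-|z_{pq}(s)|^2/2}.$$
Hypothesis (\ref{eq:hyp}) says that $\frac12\frac d{ds}|z_{pq}|^2\le\kappa|Pz_{pq}|^2$. The function $G$ is absolutely continuous on $[0,t]$, and by Lemma \ref{lem:gauss}, almost everywhere,
$$G'\ge-\frac\kappa{n^2}\sum_{p,q=1}^n|Pz_{pq}|^2e^{-|z_{pq}|^2/2}\ge-\kappa m\,G .$$
We have $G(0)\ge e^{-D^2/2}$, and $|z_{pq}(t)|\ge e^t$ for $p\ne q$. Therefore
$$e^{-D^2/2}e^{-\kappa mt}\le G(t)\le\frac1n+\exp\Big(-\frac12e^{2t}\Big).$$
For $t$ beyond a threshold depending only on $D$ and $\kappa m$, the last term is at most half of the left side. Then $n\le2e^{D^2/2}e^{\kappa mt}$. Choose the family with $n$ as large as possible and put $E_t=\{S(t)x_1,\dots,S(t)x_n\}$. By maximality, every point of $S(t)B$ is within $e^{-t}$ of $E_t$.
\end{proof}

\section{Existence of a finite-dimensional global attractor}\label{sec:ga}

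We return to the semigroup of Theorem \ref{thm:wp}. Constants denoted by $C$ depend only on $\nu$, $k$, $U_0$ and $\Omega$.

Let $\rho=F/(\nu\lambda_1)$. By (\ref{eq:energy}) and the Poincar\'e inequality,
\begin{equation}\label{eq:absorb}
|u(t)|^2-\rho\le(|u_0|^2-\rho)\,e^{-2\nu\lambda_1t}.
\end{equation}
So the closed ball $B_0\subset H$ with centre $0$ and radius $R=\sqrt{\rho+1}$ is positively invariant. Put
$$B=S(1)B_0\subset B_0 .$$
This set is positively invariant too, so the sets $S(t)B$ decrease as $t$ grows. By (\ref{eq:absorb}),
\begin{equation}\label{eq:entry}
S(t)u_0\in B\qquad\mbox{if }|u_0|\le r\mbox{ and }t\ge T(r):=1+\frac{\log(1+r^2)}{2\nu\lambda_1}.
\end{equation}

\begin{lemma}\label{lem:reg}
There is a constant $M$ such that every solution starting in $B$ satisfies
$$|u(t)-u(s)|\le M|t-s|\quad\mbox{and}\quad\|u(t)\|\le M\qquad\mbox{for all }s,t\ge0 .$$
\end{lemma}

\begin{proof}
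First let $u$ start in $B_0$. By (\ref{eq:energy}) and (\ref{eq:dual}),
$$\int_0^2\big(\|u\|^2+\|u_t\|_{V'}^2\big)dt\le C .$$
For $0<\tau\le1$ put $w(t)=u(t)-u(t+\tau)$. The Cauchy--Schwarz inequality and Fubini's theorem give
$$\int_0^1\|w\|_{V'}^2dt\le\tau^2\int_0^2\|u_t\|_{V'}^2dt\le C\tau^2 .$$
Since $w$ is a difference of two solutions, it satisfies (\ref{eq:diff}). Multiply that inequality by $t^2$ and use
$$2t|w|^2\le2t\|w\|\,\|w\|_{V'}\le\nu t^2\|w\|^2+\nu^{-1}\|w\|_{V'}^2 .$$
The result is
$$\frac d{dt}\big(t^2|w|^2\big)\le\frac{c_0^2}\nu\|u\|^2\,t^2|w|^2+\frac1\nu\|w\|_{V'}^2 .$$
Gronwall's lemma on $[0,1]$ yields $|w(1)|\le C\tau$. In other words, $|S(\tau)x-x|\le C\tau$ for all $x\in B$ and $0<\tau\le1$. As $B$ is positively invariant, the first claim follows.

Now let $u$ start in $B$. By the first claim, $\frac12|u|^2$ is Lipschitz with constant $RC$. Hence (\ref{eq:energy}) gives $\nu\|u(t)\|^2\le F+RC$ for almost every $t$. This extends to every $t\ge0$, because $u$ is continuous in $H$ and closed balls of $V$ are closed in $H$.
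\end{proof}

In particular, the closure $\overline B$ of $B$ in $H$ is compact. Next, put $\kappa=2+c_0^2M^2/(2\nu)$ and choose $m$ with $\nu\lambda_{m+1}\ge2\kappa$. If $w$ is the difference of two solutions starting in $B$, then (\ref{eq:diff}), Lemma \ref{lem:reg} and (\ref{eq:poincare}) give
$$\frac12\frac d{dt}|w|^2+2|w|^2\le\kappa|w|^2-\frac\nu2\|w\|^2\le\kappa|P_mw|^2 .$$
This is (\ref{eq:hyp}). Let $\beta=\kappa m$. Theorem \ref{thm:count} provides an integer $n_0\ge1$ and, for $t\ge n_0$, sets $E_t$ with
\begin{equation}\label{eq:nets}
E_t\subset S(t)B,\qquad\#E_t\le Ce^{\beta t},\qquad\sup_{x\in S(t)B}\dist(x,E_t)\le e^{-t}.
\end{equation}

By Proposition \ref{prop:shift}, the semigroup of Problem \ref{pr:v} is $v_0\mapsto S(t)(v_0+\xi)-\xi$. Translation by $-\xi$ therefore carries global and exponential attractors of Problem \ref{pr:u} to those of Problem \ref{pr:v}, with $\Phi(r+|\xi|)$ in place of $\Phi(r)$. In the next two proofs it is enough to consider $S(t)$.

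\begin{theorem}\label{thm:global}
The semigroup of Problem \ref{pr:v} has a global attractor of finite fractal dimension in $H$.
\end{theorem}

\begin{proof}
The sets $S(t)\overline B$ are nonempty, compact and decreasing. Their intersection $\cA$ is thus nonempty and compact, and every neighbourhood of $\cA$ contains $S(t)\overline B$ for large $t$. By (\ref{eq:entry}), $\cA$ attracts bounded sets. A continuous map commutes with decreasing intersections of compact sets, so $S(s)\cA=\cA$ for $s\ge0$. Finally, $\cA\subset\overline{S(t)B}$, so (\ref{eq:nets}) gives $N_{e^{-t}}(\cA)\le Ce^{\beta t}$ for $t\ge n_0$. Hence $d_f(\cA)\le\beta$.
\end{proof}

\section{Existence of an exponential attractor}\label{sec:ea}

We can now prove the main result, which is Theorem 6.1 of \cite{luk}.

\begin{theorem}\label{thm:main}
The semigroup of Problem \ref{pr:v} has an exponential attractor in $H$.
\end{theorem}

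\begin{proof}
Let $\cM$ be the closure in $H$ of
$$\cM_0=\{S(s)x:\ s\ge0,\ x\in E_n,\ n=n_0,n_0+1,\dots\}.$$
It is compact because $\cM_0\subset B$. It is positively invariant because $\cM_0$ is and each $S(t)$ is continuous.

\smallskip
{\it Dimension.} Fix an integer $N\ge n_0$ and consider a point $S(s)x$ with $x\in E_n$. If $s+n\ge N$, it lies in $S(N)B$, which by (\ref{eq:nets}) is covered by $Ce^{\beta N}$ balls of radius $e^{-N}$. The remaining points of $\cM_0$ lie on at most $CNe^{\beta N}$ arcs $\{S(s)x:0\le s\le N\}$ with $x\in B$. By Lemma \ref{lem:reg}, each arc is covered by $MNe^N+1$ balls of radius $e^{-N}$. A finite union of closed balls that covers $\cM_0$ also covers $\cM$. Thus
$$N_{e^{-N}}(\cM)\le CN^2e^{(\beta+1)N},$$
and $d_f(\cM)\le\beta+1$.

\smallskip
{\it Attraction.} Let $|u_0|\le r$. If $t\ge T(r)+n_0$, let $n$ be the integer part of $t-T(r)$. Then $S(t)u_0\in S(n)B$ by (\ref{eq:entry}). Since $E_n\subset\cM$,
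$$\dist(S(t)u_0,\cM)\le e^{-n}\le e^{T(r)+1-t}.$$
For smaller $t$ the distance is at most $r+2R$, by (\ref{eq:absorb}) and the inclusion $\cM\subset B_0$. As $R\ge1$ and $n_0\ge1$, in both cases
$$\dist(S(t)u_0,\cM)\le(r+2R)\,e^{T(r)+n_0}\,e^{-t}.$$
The factor in front of $e^{-t}$ increases with $r$, as required.
\end{proof}

\section{Conclusions and open problems}\label{sec:con}

The proof never uses that $J$ lives on the boundary, whereas the estimate of $w_t$ in \cite{luk} relies on test functions that vanish on $\Gamma_0$. For example, one may add to $J$ the Bingham term $g\int_\Omega|\nabla u+\nabla u^T|\,dx$ with $g>0$. It is smoothed in the same way in Theorem \ref{thm:wp}, and only the constants change.

Theorem \ref{thm:count} can also give good quantitative bounds. Consider the equation $u_t-\Delta u+\sigma(u)\ni f(u)$ of \cite{ppz}, with Dirichlet conditions in a bounded domain of $\mathbb R^d$, where $\sigma$ is maximal monotone and $f'\le\ell$. Differences of solutions satisfy $\frac12\frac d{dt}|w|^2+|\nabla w|^2\le\ell|w|^2$. Let $P$ project onto the $m$ Dirichlet eigenfunctions with eigenvalues below $3\ell$. In the time variable $\ell t$, inequality (\ref{eq:hyp}) holds with $\kappa=3$. Taking for $B$ the global attractor, we find that its dimension is at most $3m=O(\ell^{d/2})$ as $\ell\to\infty$. This is the order known for smooth equations. The method of trajectories gives the order $\ell^d\log^2\ell$ in the version of \cite{ppz} known to us.

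For the shear flow our bound on the dimension is crude, because $M$ comes from Gronwall's lemma. It would be interesting to combine Lemma \ref{lem:gauss} with time averages and Lieb--Thirring inequalities, so as to match the estimates available for differentiable semigroups \cite{temam-infty}. Our argument also leaves open the case of nonmonotone friction laws for which no inequality like (\ref{eq:diff}) holds.

\end{document}
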